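\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Mfour}{\mathcal{M}_{four}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\runin}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Obviously strategyproof scheduling beyond three speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferraioli, Meier, Penna and Ventre proved that the best approximation ratio of obviously strategyproof (OSP) mechanisms for scheduling identical jobs on $n$ related machines is essentially $\sqrt n$ when each machine has three possible speeds. With five speeds the ratio is known to be $n$. With four, it was only known to lie between about $n/2$ and $n$.

We show that with four speeds common to all machines the ratio is \emph{exactly} $\lfloor n/2\rfloor+1$, for every $n$ and for jobs of arbitrary sizes, and that it is larger if the four speeds may depend on the machine. We also extend the three-speed bound to arbitrary jobs. Finally, for any number of speeds within a factor $\Delta$ of each other, we prove that the ratio is $\Theta(\min\{n,\sqrt\Delta\})$ unless $\Delta$ is within a polylogarithmic factor of $n^2$. In that range the formula can fail, and we determine the ratio up to a factor $O(\log^{1/3}n)$.
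\end{abstract}

\section{Introduction}
In a strategyproof mechanism no agent gains by lying, but to see this she may have to go through all possible moves of the others. \emph{Obviously strategyproof} (OSP) mechanisms, introduced by Li~\cite{Li}, spare her this reasoning: whenever she moves, the worst outcome of telling the truth is at least as good as the best outcome of lying. Scheduling related machines is a basic test of what this requirement costs. A strategyproof mechanism can minimize the makespan exactly~\cite{AT}, whereas the natural OSP mechanism, which gives all jobs to the fastest of the $n$ machines, is only $n$-approximate.

Ferraioli, Meier, Penna and Ventre~\cite{FMPV} studied this problem for identical jobs. They gave an optimal OSP mechanism for two-value domains. For three-value domains they proved a lower bound of $\sqrt n$ (for square $n$) and an upper bound of $\lceil\sqrt n\rceil$ or $\lceil\sqrt n\rceil+1$, depending on the number of jobs. They asked how much further types can cost. Ferraioli and Ventre~\cite{FV} then proved a lower bound of $n$ for five values. For four values they proved a lower bound of $n/2+1$ and gave evidence that it is tight.

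This leaves three questions. What is the ratio for four values? Do the upper bounds need identical jobs? And since the five-value instance uses speeds that differ by a factor above $n^8$, what can be done when the speeds are closer?

\paragraph{An illustrative example (four speeds).}
The three-value mechanisms of~\cite{FMPV} run a descending auction and then an ascending auction among the survivors. Suppose instead that the cost per unit of work is one of $a\ll b\ll c\ll d$, and consider a survivor who has said that her cost is not $d$. If it is $c$ and all the others are $d$, she must do all the work, at a price of at least $c$ per unit. If she is now asked whether her cost is $a$, the answer yes must therefore earn as much. But a survivor of cost $b$ who answers no may get no work, and then no pay, since otherwise cost $d$ would have stayed in the auction. So she prefers to answer yes. Our mechanism avoids this by running the two auctions on disjoint halves of the machines.

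\subsection{Our contribution}
All mechanisms in this paper are deterministic. The upper bounds hold for jobs of arbitrary sizes, and the lower bounds for identical jobs. Our first result settles the only domain size whose ratio was unknown.

\begin{quote}
{\bf Main Theorem on Four Speeds (informal).} \emph{For every $n\ge2$, the tight approximation guarantee of OSP mechanisms on common four-value domains is $\lfloor n/2\rfloor+1$.}
\end{quote}

The new part is the mechanism, which works however close or far apart the four values are. It shows in particular that the lower bound of~\cite{FV} must be rounded down for odd $n$, so we include a short proof of that bound for all $n$. The domain has to be common: with machine-specific four-value domains we raise the lower bound to $0.56\,n$. As a warm-up, we obtain the ratio $\lceil\sqrt n\rceil$ for three-value domains and arbitrary jobs.

Our second result drops the restriction on the number of values.

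\begin{quote}
{\bf Main Theorem on Bounded Spread (informal).} \emph{If all types lie in $[1,\Delta]$, the tight approximation guarantee is $\Theta(\sqrt\Delta)$ for $\Delta\le n^2/\log^4n$, and $\Theta(n)$ for $\Delta\ge n^2\log^2n$.}
\end{quote}

One would expect $\Theta(\min\{n,\sqrt\Delta\})$ in between as well. This is false: at $\Delta=n^2$ we achieve $O(n/\log^{1/3}n)$. In the intermediate range our upper and lower bounds differ by a factor $O(\log^{1/3}n)$.

\subsection{Related work}
The closest papers are~\cite{FMPV} and~\cite{FV}. From~\cite{FMPV} we take the descending and ascending phases and the cycle-monotonicity approach to lower bounds. Our warm-up is their mechanism for many jobs with a different analysis. The use of cycles of length four for scheduling is due to~\cite{FV}, who also describe single-parameter OSP mechanisms as combinations of greedy and reverse greedy algorithms, extending the binary case of~\cite{FPV}. The tools in Section~\ref{sec:tools} are elementary forms of these ideas, and we prove them directly. Our payments borrow from the threshold payments of Archer and Tardos~\cite{AT} and from Ausubel's clinching auction~\cite{Aus}. OSP scheduling has also been studied with monitoring~\cite{FV17} and without money~\cite{KV}. We do not consider the set system problems of~\cite{FMPV}.

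\section{Preliminaries}
\runin{Machine scheduling.}
There are $n\ge2$ machines, each owned by an agent, and a public list of jobs with positive sizes. Their total size is $W$ and the largest size is $w_{\max}$. Agent $i$ has a private \emph{type} $t_i$ in a finite public \emph{domain} $D_i$ of positive numbers. The domains are \emph{common} if they are all equal. A load $z$ takes her time $t_iz$, which is also her cost, and $1/t_i$ is her \emph{speed}. For a profile $\t$, let $\OPT(\t)$ be the least makespan and $S(\t)=\sum_j1/t_j$. Then
\begin{equation}\label{eq:opt}
\OPT(\t)\ge W/S(\t),\qquad\text{and}\qquad \OPT(\t)\le (m+n)/S(\t)\ \text{ for $m$ unit jobs}.
\end{equation}
The second bound holds because machine $j$ completes more than $T/t_j-1$ unit jobs in time $T$. The \emph{ratio} of a mechanism is the maximum over all profiles of its makespan divided by $\OPT$.

\runin{Obvious strategyproofness.}
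We use the model of~\cite{FMPV}. A mechanism is a finite tree. Each node $u$ carries current domains $D_i(u)$, equal to $D_i$ at the root. An internal node \emph{queries} one agent $i$: it partitions $D_i(u)$ into at least two parts, one for each child, and thereby \emph{separates} types in different parts. A question with only one possible answer is treated as answered without a query. Agent $i$ \emph{retains} the types in $D_i(u)$ and has \emph{lost} her other types. The leaf reached by a profile $\t$ specifies loads $f_i(\t)$ and payments $p_i(\t)$.

The mechanism is OSP if, whenever a query to $i$ at $u$ separates $t$ from $s$,
\[
p_i(t,\beta)-t f_i(t,\beta)\ \ge\ p_i(s,\beta')-t f_i(s,\beta')\qquad\text{for all }\beta,\beta'\in D_{-i}(u).
\]
Every OSP mechanism is strategyproof. Adding a constant to all payments preserves OSP, so voluntary participation is not an issue. Appending queries that do not affect the outcome also preserves OSP. In lower bounds we therefore assume that each leaf is reached by a single profile.

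\section{Cycles, payments and merging}\label{sec:tools}
All our lower bounds come from two inequalities. In the language of~\cite{FMPV}, each says that a certain cycle of the OSP-graph is non-negative. Let $t^+$ denote the successor of $t$ in $D_i$.

\begin{lemma}\label{lem:cycle}
Let $u$ be a node of an OSP mechanism, $\tau\in D_i(u)$ and $\beta,\beta'\in D_{-i}(u)$. Suppose that at $u$ agent $i$ has lost a type $s<\tau$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item We have $f_i(\tau,\beta)\le f_i(s,\beta')$.
\item If she has also lost a type $e>\tau$, then
$(\tau-s)f_i(\tau,\beta)\le\sum_{t\in D_i,\ s\le t<e}(t^+-t)f_i(t,\beta')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ and $V$ be her load and utility at $(\tau,\beta)$, and let $x_t$ and $U_t$ be those at $(t,\beta')$. Types $s$ and $\tau$ are separated at an ancestor of $u$, where $\beta$ and $\beta'$ are both possible. Hence $U_s\ge V+(\tau-s)y$ and $V\ge U_s-(\tau-s)x_s$, which give (i). In the same way $V\ge U_e+(e-\tau)x_e\ge U_e$, so $(\tau-s)y\le U_s-U_e$. Strategyproofness gives $U_t-U_{t^+}\le(t^+-t)x_t$. Summing over $s\le t<e$ proves (ii).
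\end{proof}

Call a query to $i$ at $u$ \emph{monotone} if $f_i(s,\beta)\ge f_i(t,\beta')$ whenever it separates $s<t$ and $\beta,\beta'\in D_{-i}(u)$.

\begin{lemma}\label{lem:pay}
Suppose that all queries to agent $i$ in some subtree are monotone.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $s\le\pi\le t$ whenever they separate $s<t$, then their OSP constraints are met by paying $\alpha+\pi z$ for load $z$, for any constant $\alpha$.
\item If each of them asks whether her type is the smallest that she retains, then their OSP constraints are met by suitable payments.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), types up to $\pi$ weakly prefer larger loads, and types from $\pi$ on weakly prefer smaller loads.

For (ii), give her a \emph{cap}, initially $W$, and charge her for lowering it. If she denies having type $q$, lower the cap to the largest load $z'$ that she can still receive, at price $q$ per unit. At the leaf, lower the cap to her actual load, at a unit price equal to the last type she was asked about (or $0$ if there was none).

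Consider the query about $q$, and let $C$ be her total charge just after the answer no. The answer yes leads to a load $z\ge z'$, by monotonicity, and to a total charge $C-q(z-z')$. For type $t$, cost plus charge is then $C+tz'+(t-q)(z-z')$. This equals $C+qz'$ for $t=q$ and is at least $C+tz'$ for $t>q$. After the answer no, all further unit prices are at least $q$, and they are at most $t$ if she plays according to $t$. So cost plus charge is at least $C+qz'$ for type $q$, and at most $C+tz'$ for a truthful type $t>q$.
\end{proof}

The next two lemmas let us handle arbitrary jobs.

\begin{lemma}\label{lem:merge}
Let $\t$ be a profile. Suppose that the machines are partitioned into groups $G_1,\dots,G_k$ with $\sum_{j\in G_l}s_l/t_j\le K$ for all $l$. Then the least makespan on $k$ machines of types $s_1,\dots,s_k$ is at most $K\cdot\OPT(\t)$.
\end{lemma}
\begin{proof}
In an optimal schedule machine $j$ has load at most $\OPT(\t)/t_j$. Move all jobs of $G_l$ to the machine of type $s_l$.
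\end{proof}

We say that $G_l$ is \emph{merged into} $s_l$. The hypothesis holds, for example, if $G_l$ has at most $K$ members, all of type at least $s_l$.

For $q\le p$, fix an optimal schedule $\sigma_k(q,p)$ on $k\ge2$ machines of types $(q,p,\dots,p)$ in which the first load, $w_k(q,p)$, is as large as possible.

\begin{lemma}\label{lem:leader}
No load of $\sigma_k(q,p)$ exceeds $w_k(q,p)$. Moreover, $w_k(q,p)$ is a non-decreasing function of $p/q$.
\end{lemma}
\begin{proof}
A larger load could be swapped with the first one without increasing the makespan. By scaling, $w_k$ depends only on $p/q$. Let $q<q'\le p$, and let $T,T'$ be the makespans and $w,w'$ the first loads of $\sigma_k(q,p)$ and $\sigma_k(q',p)$. Suppose $w<w'$. With first type $q'$, the schedule $\sigma_k(q,p)$ has makespan at most $\max\{q'w,T\}$. Since $q'w<q'w'\le T'$, optimality gives $T'\le T$. Then $\sigma_k(q',p)$ is also optimal for first type $q$, contradicting the maximality of $w$.
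\end{proof}

\subsection{Warm-up: three values and arbitrary jobs}
A \emph{descending phase} repeatedly picks an alive agent whose largest retained type is as large as possible, and asks whether this is her type. If so, she is eliminated and gets no jobs. The \emph{ceiling} $p$ is the largest type retained by an alive agent. All eliminated agents have type at least $p$.

An \emph{ascending phase} repeatedly picks an agent whose smallest retained type is as small as possible, and asks whether this is her type. The first to answer yes is the \emph{leader}. She has the smallest type among the participants.

\begin{theorem}\label{thm:three}
For any jobs and any domains with $|D_i|\le3$, there is a $\lceil\sqrt n\rceil$-approximate OSP mechanism.
\end{theorem}
\begin{proof}
Let $k=\lceil\sqrt n\rceil$. Run a descending phase until $k$ agents are alive, with ceiling $p$, and then an ascending phase on them. If the leader has type $q$, use $\sigma_k(q,p)$ with the leader as first machine.

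Descending queries are monotone because the answer yes gives load zero. Ascending queries are monotone by Lemma~\ref{lem:leader}: yes gives $w_k(q,p)$, and no gives at most $w_k(q',p)\le w_k(q,p)$ for some $q'\ge q$. So Lemma~\ref{lem:pay}(i) applies, with $\pi$ a median of $D_i$.

Merge the alive agents into $q$. Split the $n-k\le k(k-1)$ others into $k-1$ groups of size at most $k$, and merge each into $p$. The alive agents have types at most $p$, so Lemma~\ref{lem:merge} bounds the ratio by $k$.
\end{proof}

\section{Four-value domains}
In this section $K=\lfloor n/2\rfloor+1$, so that $2K-2\le n\le2K-1$, and the common domain consists of $a<b<c<d$.

\begin{theorem}\label{thm:four}
For any jobs and any common four-value domain there is a $K$-approximate OSP mechanism. For some common four-value domain and identical jobs, no OSP mechanism has ratio below $K$.
\end{theorem}

\subsection{Lower bound}
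Take $K$ unit jobs and $(a,b,c,d)=(1,K^2,K^4,K^6)$. A mechanism with ratio below $K$ has two properties:
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item only machines of the smallest type in the profile get jobs;
\item if at least $K$ machines have that type, then no machine gets all jobs.
\end{enumerate}
Suppose that such a mechanism is OSP. Walk down its tree, fixing the type of each agent when she is first queried: $c$ for the first $K$ agents and $d$ for the others. In the resulting profile $\t$, two agents $i,j$ of type $c$ get jobs. Let $u$ be the first node of the path at which one of them, say $i$, has lost $a$.

Let $\beta=\t_{-i}$, and obtain $\beta'\in D_{-i}(u)$ from it by giving $j$ type $a$. Then $f_i(c,\beta)\ge1$, while $f_i(b,\beta')=f_i(c,\beta')=0$ by (P1). By Lemma~\ref{lem:cycle}(i), $i$ retains $b$ at $u$. She also retains $d$, as otherwise Lemma~\ref{lem:cycle}(ii) gives $c-a\le(b-a)K$, which is false.

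So the query leading to $u$ is the first query to $i$, and the $n-K$ agents of type $d$ have not been queried yet. Obtain $\beta''\in D_{-i}(u)$ from $\beta'$ by giving them type $a$ as well. By (P1) and Lemma~\ref{lem:cycle}(i), $K=f_i(b,\beta)\le f_i(a,\beta'')$. But $(a,\beta'')$ has $n-K+2\ge K$ machines of type $a$, contradicting (P2). \qed

\subsection{Upper bound}
Write $w(s,t)=w_2(s,t)$. We say that two agents \emph{split} $(s,t)$ if they receive the schedule $\sigma_2(s,t)$, with load $w(s,t)$ going to the agent named first. Set
\[
h=w(a,a),\qquad y=w(c,d),\qquad x=W-w(b,c).
\]
By Lemma~\ref{lem:leader}, $w(s,s)=h$ for every $s$, and $x\le W-h\le h\le y$.

\runin{Mechanism $\Mfour$.}
Fix a set $G$ of $K-1$ agents, and let $F$ consist of the other $\lceil n/2\rceil\le K$. Run a descending phase on $F$ until only one agent is alive or all alive agents have lost $c$. There are three cases.

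\smallskip\noindent\emph{Case 1: at least two agents are alive.} Add $G$ to the alive agents and continue descending until two are left. The ceiling $p$ is then at most $b$, because the alive members of $F$ are not asked again until every alive agent has lost $c$. Run an ascending phase on the two. The leader, of type $q$, and the other agent split $(q,p)$.

\smallskip\noindent\emph{Case 2: one agent $r$ is alive, and she retains $d$.} Then $r$ has not been queried, and the rest of $F$ has type $d$. Run an ascending phase on $G\cup\{r\}$. The leader, of type $q$, and any other member of this set split $(q,d)$.

\smallskip\noindent\emph{Case 3: one agent $r$ is alive, and she retains $\{a,b,c\}$ or $\{a,b\}$.} The rest of $F$ has types at least $c$. We run an ascending phase on $G$, interleaved with queries to $r$. In \emph{round $q$} the members of $G$ are asked in turn whether their type is $q$. The round \emph{succeeds}, and ends, when some agent $j$ answers yes. If rounds $a$, $b$ and $c$ all fail, $j$ is a fixed member of $G$, and her type is $d$. The mechanism stops as soon as it assigns the jobs.

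First run round $a$. If it succeeds, $j$ and $r$ split $(a,c)$. If it fails, use Procedure~A when $2a\le b$ and $w(b,c)\ge y$, and Procedure~B otherwise.

\smallskip\noindent\emph{Procedure A.} Agent $r$ reveals her type. If $t_r=a$, she gets all jobs. Otherwise continue the rounds until $j$ is found.
\begin{itemize}[noitemsep]
\item If $t_r=b$, then $r$ and $j$ split $(b,\max\{t_j,c\})$.
\item If $t_r=c$ and $t_j=b$, then $j$ and $r$ split $(b,c)$.
\item If $t_r=c$ and $t_j\ge c$, then $r$ and $j$ split $(c,t_j)$.
\end{itemize}

\noindent\emph{Procedure B.}
\begin{enumerate}[label=B\arabic*.,noitemsep]
\item If $2a\le b$, ask $r$ whether $t_r=a$. If so, she gets all jobs.
\item Run round $b$. If it succeeds and $2a\le b$, then $j$ and $r$ split $(b,c)$. If it succeeds and $2a>b$, ask $r$ whether $t_r=c$. If so, $j$ and $r$ split $(b,c)$. If not, $r$ and $j$ split $(b,b)$.
\item Ask $r$ whether $t_r\le c/2$. If so, she gets all jobs.
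\item Run round $c$. If it succeeds, $r$ and $j$ split $(c,c)$.
\item Agent $r$ reveals her type, and $r$ and $j$ split $(t_r,d)$.
\end{enumerate}

\begin{proposition}
Mechanism $\Mfour$ is $K$-approximate.
\end{proposition}
\begin{proof}
Whenever two agents split $(s,t)$, their types are at most $s$ and $t$, respectively. It therefore suffices to name groups for Lemma~\ref{lem:merge}.

In Case 1, merge the two survivors and $K-2$ other agents into $q$, and the remaining $n-K$ agents into $p$. In Case 2, merge $G\cup\{r\}$ into $q$ and $F\setminus\{r\}$ into $d$. In Case 3, each outcome has one of four forms.
\begin{itemize}
\item Agent $r$ gets all jobs. All other types are then at least $2t_r$. Merge everybody into $t_r$, using $1+(n-1)/2\le K$.
\item The split is $(q,q)$, in B2 or B4. Here $t_r>q/2$, and all other types are at least $q$. Merge $r$ and $K-2$ other agents into $q$, which is allowed since $q/t_r<2$. Merge the remaining $n-K+1\le K$ agents into $q$ as well.
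\item The split is $(q,c)$ with $q\in\{a,b\}$, and all types in $G\cup\{r\}$ are at least $q$. This covers round $a$, and every split $(b,c)$ in Procedure~A or in B2. Merge $G\cup\{r\}$ into $q$ and $F\setminus\{r\}$ into $c$.
\item The split is $(t_r,t_j)$. This covers B5 and the other splits of Procedure~A. Merge $F$ into $t_r$ and $G$ into $t_j$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}
There are payments that make $\Mfour$ OSP.
\end{proposition}
\begin{proof}
\emph{All queries are monotone.} For descending queries, and for the ascending phases of Cases 1 and 2, argue as in Theorem~\ref{thm:three}.

In Case 3, consider first a member of $G$. Yes in round $a$ gives her $w(a,c)$, and no gives at most $w(b,c)\le w(a,c)$. In Procedure~A the type of $r$ is known before round $b$. For $t_j=b,c,d$, the load of $j$ is $x,\,x,\,W-w(b,d)$ if $t_r=b$, and it is $w(b,c),\,W-h,\,W-y$ if $t_r=c$. Both sequences are non-increasing, and the other members of $G$ get nothing. In Procedure~B, yes in round $b$ or $c$ gives at least $W-h$, and no gives at most $W-h$.

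Now consider $r$. In Procedure~A, type $a$ gets $W$, type $b$ gets at least $w(b,c)$, and type $c$ gets at most $y\le w(b,c)$. In B1 and B3, yes gives $W$. In B2, type $c$ gets $x$ and the smaller types get $h\ge x$. The query in B5 is monotone by Lemma~\ref{lem:leader}.

\smallskip\emph{Payments.} An agent who receives no descending query receives only ascending ones. These are $G\cup\{r\}$ in Case 2 and $G$ in Case 3, and we pay them by Lemma~\ref{lem:pay}(ii).

Eliminated agents are paid nothing. An agent who denies type $c$ in a descending query is paid $b$ per unit of load. This meets the constraints of that query, since afterwards type $c$ has utility at most $0$, and types $a$ and $b$ have utility at least $0$. Her later queries are covered by Lemma~\ref{lem:pay}(i) with $\pi=b$.

The only agent left is $r$ in Case 3 when she retains $\{a,b,c\}$. We define her payment $P(z)$ for load $z$ so that the constraints of her queries in Case 3 hold, and so that
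\begin{equation}\label{eq:entry}
P(z)\le dz,\quad\text{and her truthful utility is non-negative.}
\end{equation}
The two payment rules above also satisfy \eqref{eq:entry}. Hence \eqref{eq:entry} gives the constraints of every descending query about type $d$, and completes the proof.

If round $a$ succeeds, let $P(z)=cz$.

Below the query of Procedure~A let $\lambda=w(b,c)$, and below the query of B2 let $\lambda=h$. In both places let
\[
P(z)=c\min\{z,\lambda\}+b\max\{z-\lambda,0\}.
\]
Type $c$ gets a load at most $\lambda$ and has utility $0$. Type $b$ gets a load at least $\lambda$ and has utility $(c-b)\lambda$. Both values are the maximum over all $z$. The utility of type $a$ increases with $z$, and she gets the largest load available. No further query to $r$ follows, and \eqref{eq:entry} is clear.

The remaining leaves form subtrees of Procedure~B that start at B1 if $2a\le b$, and at B3 if $2a>b$. In these subtrees let
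\[
P(z)=(c-b)y+bz .
\]
Lemma~\ref{lem:pay}(i) with $\pi=b$ covers the queries to $r$. Type $c$ gets load $x$, $h$ or $y$, so her utility $(c-b)(y-z)$ is non-negative, as are the utilities of $a$ and $b$.

It remains to show $P(z)\le dz$. Let $z_0=x$ if $2a\le b$, and $z_0=h$ otherwise. Every load of $r$ in the subtree is at least $z_0$. We claim that $cy\le dz_0$. Indeed, $cy$ is at most the optimal makespan on two machines of types $c,d$. Comparing with the schedules $\sigma_2(c,c)$ and $\sigma_2(b,c)$ gives
\[
cy\le dh\qquad\text{and}\qquad cy\le\max\{c\,w(b,c),\,dx\}.
\]
If $2a\le b$, then Procedure~B is used only when $w(b,c)<y$, so the second bound gives $cy\le dx$. This proves the claim. Since $z_0\le y$, we get $(c-b)y\le(d-b)z_0\le(d-b)z$, that is, $P(z)\le dz$.
\end{proof}

This completes the proof of Theorem~\ref{thm:four}. The theorem does not extend to machine-specific domains, as we show in Appendix~\ref{apx:het}.

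\begin{theorem}\label{thm:het}
For every $n\ge2$ there are domains $D_i=\{a_i,b_i,c,d\}$ and identical jobs for which every OSP mechanism has ratio at least $0.56\,n$.
\end{theorem}

\section{Domains of bounded spread}
Let $\rho(n,\Delta)$ be the best ratio that OSP mechanisms can guarantee for all lists of jobs and all finite domains $D_i\subseteq[1,\Delta]$.

\begin{theorem}\label{thm:spread}
There are absolute constants $c_1,c_2>0$ such that, for all $n\ge2$ and $\Delta\ge1$,
\[
c_1\min\Big\{n,\ \sqrt\Delta,\ \Big(\frac{n\Delta}{\log^2n}\Big)^{1/3}\Big\}\ \le\ \rho(n,\Delta)\ \le\ c_2\min\Big\{n,\ \sqrt\Delta,\ \Big(\frac{n\Delta}{\log n}\Big)^{1/3}\Big\}.
\]
\end{theorem}

\subsection{Lower bound}
The bound is trivial for $\Delta<2$. Otherwise it follows from the next proposition with $\ell=\lfloor\log_2\min\{\Delta,n^3\}\rfloor$.

\begin{proposition}
Let $\Delta=2^\ell$ with $\ell\ge1$. For $n$ unit jobs and the common domain $\{1,2,4,\dots,\Delta\}$, every OSP mechanism has ratio above $\frac1{200}\min\{n,\sqrt\Delta,(n\Delta/\ell^2)^{1/3}\}$.
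\end{proposition}
\begin{proof}
Suppose not, and let $R\ge2$ be twice the ratio, so that
\begin{equation}\label{eq:R}
100R\le\min\{n,\sqrt\Delta,(n\Delta/\ell^2)^{1/3}\}.
\end{equation}
Let $x_i=f_i/n$ be the fraction of the jobs given to $i$. By \eqref{eq:opt}, every profile satisfies
\begin{equation}\label{eq:cap}
t_i\,x_i(\t)\le R/S(\t).
\end{equation}
We construct a profile in which these fractions sum to less than $1$. Let $\tau$ be the power of two with $48\ell^2R\le\tau<96\ell^2R$. By \eqref{eq:R} we have $\ell\ge16$, so $\ell^2\le\sqrt\Delta$ and $\tau<\Delta$.

\smallskip\emph{The profile.} Walk down the tree, fixing the type of each agent when she is first queried. Let $k$ be the number of agents whose type is not yet fixed, and $\sigma$ the total speed of the others. As long as
\begin{equation}\label{eq:go}
\sigma<8R\,(k/\Delta+1/\tau),
\end{equation}
treat the next new agent as follows. If her first query separates $\tau$ from a larger type, give her type $\tau$ and put her in $B$. Otherwise it separates $t/2$ from $t$ for some $t\le\tau$; give her type $t$ and put her in $A$. Once \eqref{eq:go} fails, give all remaining agents type $\Delta$ and put them in $C$. This happens at the latest when $k=0$, since then $\sigma\ge n/\tau$.

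From now on $\t$ is the resulting profile and $k=|C|$. Let $\sigma'$ be the total speed of $A\cup B$ without its last member. By the stopping rule,
\begin{equation}\label{eq:stop}
S(\t)\ge8R\Big(\frac k\Delta+\frac1\tau\Big),\qquad
\frac{n-k-1}{\tau}\le\sigma'<8R\Big(\frac{k+1}\Delta+\frac1\tau\Big).
\end{equation}
Thus $n/2\le n-8R<(k+1)(1+768\ell^2R^2/\Delta)$. With \eqref{eq:R} this gives
\[
k+1>\min\Big\{\frac n4,\ \frac{n\Delta}{3072\,\ell^2R^2}\Big\}\ge25R,\qquad\text{so}\quad k\ge24R.
\]

\emph{Agents in $C$.} By \eqref{eq:cap} and \eqref{eq:stop}, they get at most $kR/(\Delta S(\t))\le1/8$ in total.

\smallskip\emph{Agents in $A$.} Just after her first query, an agent $i\in A$ has lost $t_i/2$, while all of $C$ retain type $1$. Lemma~\ref{lem:cycle}(i) and \eqref{eq:cap} give $x_i(\t)\le2R/(t_ik)$. The last member of $A\cup B$, if she is in $A$, gets at most $R/k$ because her type is at least $2$. So the total for $A$ is at most
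\[
\frac Rk(1+2\sigma')\le\frac Rk\Big(1+\frac{16R}\tau\Big)+\frac{16R^2}{\Delta}\cdot\frac{k+1}k\le\frac1{18}+\frac{32}{10^4}<\frac18.
\]

\emph{Agents in $B$.} If $B$ is non-empty, list it as $i_0,\dots,i_N$, in the reverse of the order in which its members lose type $1$ along the path. Agent $i_0$ gets at most $R/(\tau S(\t))\le1/8$.

Let $i=i_j$ with $j\ge1$, and let $u$ be the first node at which she has lost type $1$. At her first query she lost a type above $\tau$, so Lemma~\ref{lem:cycle}(ii) applies at $u$. Obtain $\beta'\in D_{-i}(u)$ from $\t_{-i}$ by giving $i_0,\dots,i_{j-1}$ type $1$. The total speed of $\beta'$ is at least $\max\{j,N/\tau\}$. The sum in the lemma has at most $\ell$ terms, and $t^+-t=t$. Hence \eqref{eq:cap} gives
\[
(\tau-1)\,x_i(\t)\le\frac{\ell R}{\max\{j,N/\tau\}}.
\]
Now $\sum_{j=1}^N1/\max\{j,N/\tau\}\le2+\ln\tau\le3\ell$, since the terms with $j\le N/\tau$ sum to at most $1$ and the others to at most $1+\ln\tau$. So $i_1,\dots,i_N$ get at most $6\ell^2R/\tau\le1/8$ in total.

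Altogether at most half of the jobs are assigned, a contradiction.
\end{proof}

\subsection{Upper bound}
Run an ascending phase on all agents and give all jobs to the leader. This is OSP by Lemma~\ref{lem:pay}(ii), and its ratio is at most $\min\{n,W/w_{\max}\}$. The other two terms of Theorem~\ref{thm:spread} come from the next two propositions.

\begin{proposition}
We have $\rho(n,\Delta)\le4\sqrt\Delta$.
\end{proposition}
\begin{proof}
Partition the jobs into $n$ possibly empty bundles whose sizes, in non-increasing order, form the lexicographically smallest vector. Machine $i$ \emph{owns} a bundle of size $B_i$. A bundle with at least two jobs has size at most $2\min_jB_j$, as otherwise we could move its smallest job to a smallest bundle.

Let $\theta=\sqrt\Delta$. Ask each agent whether her type is at most $\theta$. Call the $\varphi$ agents who answer yes \emph{fast}, and the others \emph{slow}. Let $T$ be the least makespan when fast agents have type $1$ and slow agents have type $\theta$. Then $\max_iB_i\le T\le\OPT$.

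Every agent keeps her bundle, except that the bundle of a slow agent is \emph{evicted} if $B_i>4T/\theta$. If $\varphi=0$, then $T=\theta\max_iB_i$ and nothing is evicted. Evicted bundles are placed one by one on the fast machine that has so far received the least evicted load. A fast agent gets at least $B_i$ and a slow agent at most $B_i$. So Lemma~\ref{lem:pay}(i) applies with $\pi=\theta$.

We claim that the evicted load is at most $2\varphi T$. If every evicted bundle is a single job, these jobs are larger than $T/\theta$. The schedule defining $T$ puts them on fast machines, so their total size is at most $\varphi T$. Otherwise $\min_jB_j>2T/\theta$, and so $W>2nT/\theta$. That schedule then puts less than $W/2$ on slow machines, which gives $W<2\varphi T$.

A fast machine therefore has load at most $T+2T+T$ and type at most $\theta$. A slow machine has load at most $4T/\theta$ and type at most $\theta^2$. The makespan is at most $4\theta T$.
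\end{proof}

With natural logarithms, the third term of the upper bound is the smallest only if $n^2/\ln^2n\le\Delta\le n^2\ln n$. For bounded $n$ there is nothing to prove. So the following proposition, proved in Appendix~\ref{apx:dip}, completes the proof of Theorem~\ref{thm:spread}.

\begin{proposition}\label{prop:dip}
If $n$ is large enough and $n^2/\ln^2n\le\Delta\le n^2\ln n$, then $\rho(n,\Delta)\le8\lceil(n\Delta/\ln n)^{1/3}\rceil$.
\end{proposition}

\section{Conclusions}
The worst-case ratio on common domains is now known for every number of speeds. It is $1$ for two speeds and identical jobs~\cite{FMPV}, essentially $\sqrt n$ for three, $\lfloor n/2\rfloor+1$ for four, and $n$ for five or more~\cite[Theorem~5]{FV}. The last three values hold for arbitrary jobs.

Two gaps remain. For machine-specific four-value domains we only know that the ratio lies between $0.56\,n$ and $n$. For $\Delta$ within a polylogarithmic factor of $n^2$, the bounds of Theorem~\ref{thm:spread} differ by up to $O(\log^{1/3}n)$. We have also not addressed running time: for non-identical jobs, most of our mechanisms solve NP-hard scheduling problems exactly.

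\appendix
\section{Postponed proofs}
\subsection{Machine-specific domains (proof of Theorem~\ref{thm:het})}\label{apx:het}
Take $m=200n$ unit jobs, $N=nm$ and $\gamma=e^{5/(4n)}$, and let
\[
a_i=N^i,\qquad b_i=\gamma^iN^{n+1},\qquad c=N^{n+3},\qquad d=N^{n+4}.
\]
Note that $c\ge Nb_n$. Suppose that an OSP mechanism has ratio below $0.56\,n$. Then, using \eqref{eq:opt} for the second property:
\begin{enumerate}[label=(Q\arabic*),noitemsep]
\item a machine gets no job if another is at least $N$ times faster;
\item if machine $r$ gets all jobs in a profile $\t$, then $\sum_jt_r/t_j<0.563\,n$.
\end{enumerate}

Follow the path of the profile $(c,\dots,c)$. Agent $i$ is \emph{dead} at a node $u$ if $f_i(c,\beta)=0$ for all $\beta\in D_{-i}(u)$. Dead agents stay dead. She is \emph{exposed} if she is not dead and has lost $b_i$, or is not dead and has lost both $a_i$ and $d$. Nobody is exposed at the root, and somebody is exposed at the leaf. Let $u$ be the first node with an exposed agent $r$, and let $v$ be its parent. Then $r$ is the agent queried at $v$, so every other agent retains the same types at $v$ and at $u$.

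We claim that
\begin{equation}\label{eq:het}
f_r(b_r,\beta')\ge f_r(c,\beta)\quad\text{for all }\beta,\beta'\in D_{-r}(u)\text{ such that $\beta'$ contains a type below $c$}.
\end{equation}
If $r$ has lost $b_r$, this is Lemma~\ref{lem:cycle}(i). Otherwise she has lost $a_r$ and $d$. Since $f_r(c,\beta')=0$ by (Q1), Lemma~\ref{lem:cycle}(ii) gives
\[
(c-b_r)f_r(c,\beta)\le b_rm+(c-b_r)f_r(b_r,\beta').
\]
As loads are integers and $c-b_r>b_rm$, the claim follows.

Since $r$ is not dead, \eqref{eq:het} and (Q1) imply that every $j\ne r$ has lost $a_j$. Let $G$ be the set of agents $j\ne r$ who retain both $b_j$ and $d$, and let $Z$ be the set of all other agents except $r$. The agents in $Z$ are not exposed at $v$, so they are dead at $v$.

Let $\beta$ give type $c$ to $Z$ and type $d$ to $G$. In the profile $(c,\beta)$ only $r$ can get jobs. By (Q2), $|Z|+1<0.563\,n$, and so $|G|>0.437\,n$. Let $\beta'$ give type $c$ to $Z$ and type $b_j$ to each $j\in G$. By \eqref{eq:het}, $r$ gets all jobs in $(b_r,\beta')$. Hence
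\begin{equation}\label{eq:sum}
\sum_{j\in G\cup\{r\}}\gamma^{r-j}<0.563\,n.
\end{equation}

If $Z$ is empty, this sum is at least $\sum_{l=0}^{n-1}\gamma^{-l}\ge\frac{4n}5(1-e^{-5/4})>0.57\,n$, a contradiction.

Suppose that $Z$ is non-empty. Then $r$ has already lost $d$ at $v$. Otherwise the profile with $c$ on $Z$ and $d$ elsewhere would reach $v$, and no machine could get a job in it. Since $r$ is neither dead nor exposed at $v$, she retains $a_r$ there.

Each $j\in G$ has lost $a_j$ and retains $b_j$ at $v$. By (Q1), she gets all jobs if she has type $b_j$ and all others have type $c$. By Lemma~\ref{lem:cycle}(i), she also gets all jobs if she has type $a_j$, agent $r$ has type $a_r$, and all others have type $c$. By (Q1) this forces $j<r$. So the sum in \eqref{eq:sum} is at least
\[
\sum_{l=1}^{|G|}\gamma^l\ge\frac{4n}5\big(e^{5|G|/(4n)}-1\big)>0.58\,n,
\]
again a contradiction. \qed

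\subsection{The intermediate range (proof of Proposition~\ref{prop:dip})}\label{apx:dip}
Let $L=\ln n$, $K=\lceil(n\Delta/L)^{1/3}\rceil$, $\theta=KL$ and $\varepsilon=n/\theta$. Then
\[
n/L\le K\le n,\qquad 1/L\le\varepsilon\le1,\qquad \Delta\le K^2/\varepsilon.
\]
If $w_{\max}\ge W/K$, giving all jobs to the fastest machine is $K$-approximate. So assume $w_{\max}<W/K$.

\runin{The mechanism.}
Fix a set $G$ of $K$ agents and an order of the jobs. Ask every agent outside $G$ whether her type is at most $\theta$, and let $\Phi$ be the set of those who answer yes. The others get no jobs, and their total speed is at most $\varepsilon$. We process $\Phi$ one agent at a time. At any moment, the total speed outside $G$ is at most
\[
U=\varepsilon+(\text{total speed of the processed agents})+(\text{number of unprocessed agents of }\Phi).
\]
To \emph{clear} $G$ means to continue an ascending phase on $G$ for as long as the type asked about is at most $K/U$. If a leader is found, she gets all unassigned jobs and the mechanism stops.

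For each $i\in\Phi$ in turn, clear $G$ and then let $i$ reveal her type. Her \emph{quota} is $Q_i=3KW/(t_iU)$, where she still counts as unprocessed in $U$. She gets the longest prefix of the unassigned jobs whose size is at most $Q_i+w_{\max}$ if $t_i\le K$, and at most $Q_i$ otherwise. After $\Phi$ is exhausted, clear $G$ once more. Then distribute the leftover jobs greedily over $G$, with loads at most $W/K+w_{\max}\le2W/K$.

\runin{Incentives.}
The queries to $G$ are monotone, so Lemma~\ref{lem:pay}(ii) applies. When $i\in\Phi$ reveals her type, her final load is a non-increasing function $g$ of her answer alone. Pay her the threshold payment $t\,g(t)+\sum(s^+-s)g(s^+)$ for the answer $t$, summing over $s\in D_i$ with $t\le s<s^+\le\theta$. This makes the true answer optimal, gives non-negative utility, and is at most $\theta g(t)$. An agent outside $G$ who is never processed is paid nothing. Hence the constraints of her first query hold as well.

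\runin{Approximation.}
Let $S$ be the total speed, so that $\OPT\ge\max\{W/S,\,w_{\max}\}$. If a leader of type $q\le K/U$ is found, then $S\le K/q+U\le2K/q$. She finishes by time $qW\le2K\cdot\OPT$. After clearing $G$ without finding a leader, we have $S\le2U$. So each $i\in\Phi$ finishes by time $3KW/U+Kw_{\max}\le7K\cdot\OPT$.

It remains to treat the leftover jobs. Let $S_\Phi$ be the total speed of $\Phi$. If $S_\Phi\le\varepsilon$, then $U\le2\varepsilon$ at the end, and so $S\le4\varepsilon$. The machines of $G$ finish by time $2\Delta W/K\le2KW/\varepsilon\le8K\cdot\OPT$.

If $S_\Phi>\varepsilon$, we show that there are no leftover jobs. Suppose that there are. Then every $i\in\Phi$ received at least $Q_i-W/K$, and at least $Q_i$ if $t_i\le K$. There are two cases.
\begin{itemize}
\item $S_\Phi\ge2n/K$. The agents of $\Phi$ with $t_i\le K$ have total speed at least $n/K$. Since $U\le2n$ throughout, they received at least $3W/2$.
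\item $S_\Phi<2n/K\le2L$. The $k$-th agent of $\Phi$ from the end has $U\le k+3L$. Let $N=\lceil\sqrt K\rceil$. If $|\Phi|\ge N$, then, as all types in $\Phi$ are at most $KL$, the last $N$ quotas sum to at least
\[
\frac{3W}L\sum_{k=1}^N\frac1{k+3L}=\Big(\frac32-o(1)\Big)W.
\]
If $|\Phi|<N$, the quotas sum to at least $3KW\varepsilon/(N+3L)\ge3W/2$ for large $n$. Either way, these agents received their total quota up to a loss of at most $NW/K=o(W)$.
\end{itemize}
In both cases more than $W$ was assigned, a contradiction. \qed

\end{document}
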